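\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gate-level Fingerprinting of Cloud-based Quantum Computers with Concealed Qubit Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qubit frequencies give a superconducting quantum computer a stable and unique hardware fingerprint. Existing schemes read this fingerprint from calibration records or frequency sweeps, and providers have begun to withdraw both the records and pulse-level control. This work shows that the fingerprint remains exposed through the control electronics, whose phase tracking makes small gate errors oscillate at the frequency differences between qubits. If the oscillation has visibility $v$, then two gate-level shots of $O(v^{-2}\log(N/v))$ measure-and-reset rounds recover the frequencies of all $N$ qubits, up to a common shift and multiples of the instruction clock rate. The circuits are ordinary randomized tomography circuits with no sweep, and the proof needs no model of the remaining noise. For shots of limited length, this work determines the required number of shots up to a constant factor. It also bounds $v$ from below for standard transmon gates and proves that the recovered fingerprint is stable and collision resistant. As a consequence, a key derived from concealed frequencies can be narrowed to a list whose length does not depend on $N$. All results are analytical.
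\end{abstract}

\section{Introduction}

Quantum computers (QCs) are used almost entirely through the cloud, where a user submits a circuit and receives bits from a machine that cannot be inspected. Whether those bits identify the machine matters to both sides. A customer wants evidence that the requested hardware was used, while a provider may want to keep its scheduling and its device parameters private.

\subsection{Today's Quantum Computer Fingerprints}

Smith \emph{et al.}~\cite{smith} studied the calibration history of 25 IBM QCs. They found that error rates and coherence times fluctuate too much to identify a device, whereas the vector of qubit frequencies $\vec f=(f_0,\dots,f_{N-1})$ is stable and differs between chips. Their fingerprint is obtained from published calibration data or from a pulse-level sweep. Tonekaboni \emph{et al.}~\cite{qpuf} later derived cryptographic keys from the same vector to form a physically unclonable function (PUF).

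\subsection{Concealed Frequencies in the Quantum Cloud}

Two ways of hiding this fingerprint are suggested in~\cite{smith}: confine users to gate-level programs, or screen their programs for sweeps with an antivirus~\cite{antivirus}. The first is becoming the norm, as IBM has withdrawn pulse-level control~\cite{ibmpulse} and has been restricting access to qubit frequencies~\cite{ishida}. Recent fingerprints rely on other features, such as error syndromes~\cite{mutolo} and raw measurement curves~\cite{ma}. These reflect the current noise of the device, and their accuracy is established empirically.

\subsection{Towards Frequency Fingerprinting at the Gate Level}

A gate-level Ramsey experiment does not reveal $f_k$. It measures the offset between a qubit and its own drive, which calibration sets close to zero. A two-qubit gate, however, involves two frequencies, and some of its errors depend on a phase that advances at their difference. Wei \emph{et al.}~\cite{wei} observed such errors on IBM hardware by sweeping phases through long gate sequences. We show that this phase can be read for a whole chip at once, without any sweep, by post-processing the results of innocuous random circuits.

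\subsection{Paper Contributions}

Our main result, Theorem~\ref{thm:two}, recovers the frequency fingerprint from two gate-level shots whose length grows logarithmically with the number of qubits. The recovery is up to a common shift and multiples of the clock rate, and no black-box method can remove these ambiguities. Theorems~\ref{thm:short} and~\ref{thm:lower} give matching upper and lower bounds on the number of shots when their length is capped.

These theorems require the oscillating error to be present and reasonably steady during a shot. We prove that any coherent bit-flip error of amplitude $\eps\le0.1$ in a standard gate model has visibility $\Omega(\eps)$. We also show that the cost can be made to depend, up to logarithms, only on the share of the gate error that is of this type.

Finally, Theorem~\ref{thm:fp} shows that the recovered fingerprint inherits the stability measured in~\cite{smith} and has a false match probability exponentially small in $N$. On hardware with nonzero visibility, neither countermeasure of~\cite{smith} hides the fingerprint, and concealment does not protect the keys of~\cite{qpuf}.

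\section{Threat Model}

As in~\cite{smith}, the attacker is a cloud user who wants to identify a transmon QC. Our attacker has fewer privileges. It receives no calibration data and cannot define pulses. It may use native gates, $R_z$ rotations, measurements, resets, and idle times that are multiples of a known clock tick $\tau$. We write $F=1/\tau$ and use $\tau=4$~ns, or $F=250$~MHz, in examples.

The provider may inspect and reject circuits. Accepted circuits are run as scheduled, within one calibration cycle, and their true outcomes are returned. The provider may start every shot with new secret oscillator phases and may attach secret calibrated phase corrections to its instructions.

\section{Quantum Control Fundamentals}

This section fixes the device model and defines the signal that the attacker measures.

\subsection{Frames}

The controller keeps a phase, called a frame, for each qubit, and every microwave pulse takes its carrier phase from one of the frames. An $R_z$ gate plays no pulse and only adds its angle to a frame~\cite{mckay,qasm}. At tick $t$ of a shot, frame $k$ equals
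\begin{equation}\label{eq:frame}
\theta_k=\theta_k^0+2\pi f_k\tau t+\varphi_k+\zeta_k \pmod{2\pi}.
\end{equation}
Here $f_k$ is the calibrated qubit frequency and $\theta^0_k$ is the secret starting phase. The terms $\varphi_k$ and $\zeta_k$ are the sums, so far, of the user's $R_z$ angles and of the provider's corrections.

We let each layer of instructions act as an \emph{arbitrary} quantum operation on the chip and its environment, which depends on the $R_z$ angles only through the frames $\vec\theta$ at its launch. Idling does not depend on the frames. This model allows crosstalk, leakage, faulty readout, and noise with memory.

For an edge $(j,k)$ of the coupling map, we call $\psi=\theta_j-\theta_k$ the \emph{beat phase}. It advances by $2\pi x_*$ per tick, where $x_*=(f_j-f_k)\tau$. Our goal is to find $x_*$ modulo 1 on every edge of a spanning tree.

\subsection{Rounds, Tags, and Scores}

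A \emph{round} is a fixed schedule of instructions that ends with measurement and reset. It opens with an $R_z$ gate of uniformly random angle on every qubit. It may contain further random $R_z$ angles, called internal angles, which are drawn independently from the same law in every round. A shot has $R$ rounds, numbered $r=0,\dots,R-1$, and round $r$ starts at tick $t_r$.

Consecutive rounds may be separated by idle time and by a fixed list of other instructions, so several sequences of rounds can be interleaved. A spanning tree of a heavy-hex chip splits into three layers of disjoint edges, and three sequences therefore cover it.

Fix a reference point in the round, and let $\psi_r$ be the beat phase there. The \emph{tag} $\vec\varphi_r$ is the user's accumulated angle at that point. A \emph{score} $Y_r\in[-1,1]$ is a function of the round's outcomes and internal angles. By randomized rounding, which preserves means, we take $Y_r=\pm1$. Let $\mathcal H_r$ be the history up to the start of round $r$, including $\vec\theta^{\,0}$ and $t_r$. Define
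\[
\tilde Y_r=Y_re^{-i(\varphi_{r,j}-\varphi_{r,k})},\qquad
c_r=\E[Y_re^{-i\psi_r}\mid\mathcal H_r].
\]
The user can compute $\tilde Y_r$.

\begin{lemma}\label{lem:tone}
There are a phase $\gamma$, fixed at the start of each shot, and a number $z$, common to all shots, such that
\begin{equation}\label{eq:tone}
\E[\tilde Y_r\mid\mathcal H_r]=c_r\,e^{i\gamma}e^{2\pi i(rz+x_*t_r)}.
\end{equation}
Moreover, $c_r$ is determined by the state of the chip and its environment at the start of the round.
\end{lemma}

\begin{IEEEproof}
The same instructions separate any two consecutive reference points, so $\zeta_j-\zeta_k$ grows by a constant $2\pi z$ per round. By~\eqref{eq:frame},
\[
\psi_r=\gamma+2\pi(rz+x_*t_r)+\varphi_{r,j}-\varphi_{r,k},
\]
which gives~\eqref{eq:tone}. Given $\mathcal H_r$, the opening rotations make the frames at the reference point uniform and independent of the internal angles. The frames elsewhere in the round differ from these by offsets that are set by the schedule and the internal angles. The operations of the round thus have the same law for every history, and only their input state can vary.
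\end{IEEEproof}

If every round starts in the same state, then $c_r$ is constant and $\tilde Y_r$ is a pure tone in noise. The following definition also allows drift and imperfect resets. It permits $K$ candidate scores per edge, since the user may not know which score responds.

\begin{definition}\label{def:vis}
An edge is \emph{$(v,\kappa)$-visible} if two conditions hold. First, for each score and each shot there is a nonrandom number $c$, with $|c|\le1$, such that $R^{-1}\sum_r|c_r-c|\le\kappa v$ almost surely. Second, some score has $|c|\ge v$ in every shot.
\end{definition}

The numbers $c$ are unknown to the user and may change from shot to shot.

\subsection{Two Standard Estimates}

Let $\|u\|$ be the distance from $u$ to the nearest integer, and let $D_R(u)=R^{-1}\sum_{r=0}^{R-1}e^{2\pi iru}$. From $|D_R(u)|=|\sin\pi Ru|/|R\sin\pi u|$ we obtain
\begin{equation}\label{eq:kernel}
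\begin{aligned}
|D_R(u)|&\ge0.974\quad\text{if }\|u\|\le 1/(8R),\\
|D_R(u)|&\le 1/(2R\|u\|).
\end{aligned}
\end{equation}
We write $\mathbb G_R$ for the grid of $4R$ equally spaced points modulo 1. Every number is within $1/(8R)$ of this grid.

Next, let $G_0,\dots,G_{R-1}$ be adapted complex variables with $|G_r|\le B$, and let $\xi$ be the average of $G_r-\E[G_r\mid\text{past}]$. Then
\begin{equation}\label{eq:azuma}
\Pr[|\xi|\ge a]\le 8\exp(-0.42\,Ra^2/B^2).
\end{equation}
Indeed, $|\xi|\ge a$ forces the projection of $\xi$ on one of eight equally spaced directions to reach $a\cos(\pi/8)$, and the Azuma--Hoeffding inequality~\cite[Ch.~2]{wainwright} applies to each projection.

\section{Transmon-based QCs: Gate Errors \& Visibility}\label{sec:vis}

This section bounds the visibility of native gates. In this section we treat each pair as two isolated two-level qubits, use the rotating wave approximation, and take single-qubit gates, resets, and readout to be ideal. The recovery theorems of Section~\ref{sec:main} use only Definition~\ref{def:vis}.

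\subsection{A Single Two-qubit Gate}

Let $n_j=|1\rangle\langle1|_j$. The user's state is the laboratory state multiplied by $e^{i(\theta_jn_j+\theta_kn_k)}$. Consider a gate whose microwave pulses, if any, all use frame $k$. The undriven Hamiltonian conserves $n_j+n_k$, so the laboratory evolution depends on $\theta_k$ through conjugation by $e^{-i\theta_k(n_j+n_k)}$. The user therefore sees
\begin{equation}\label{eq:gate}
W_\psi=e^{i\psi n_j}We^{-i\psi n_j}
\end{equation}
for a fixed unitary $W$, as described in~\cite{wei}. Write $W$ in $2\times2$ blocks $W_{ab}$ indexed by qubit $j$, and set $\eps^2=\|W_{10}\|_{\rm F}^2/2$. This is the average probability that $W$ flips qubit $j$.

We treat two kinds of gate. A \emph{direct} gate is $U_\psi=W_\psi$. This covers a cross-resonance $CX$, where $\eps$ comes from off-resonant driving of the control, and a flux-activated $CZ$, where it comes from residual swapping. An \emph{echoed} cross-resonance gate is $U_\psi=W'_\psi X_jW_\psi$, where both halves have the form~\eqref{eq:gate} with the same $\eps$. For a two-qubit Pauli operator $Q$, let
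\[
T_Q(\psi)=\tfrac14\Tr[Q\,U_\psi Z_jU_\psi^\dagger],
\]
and let $\hat T_Q$ be the coefficient of $e^{i\psi}$ in $T_Q$.

\begin{proposition}\label{prop:one}
For every direct or echoed gate with $\eps\le0.1$, some $Q\in\{X,Y\}\otimes\{I,X,Y,Z\}$ has $|\hat T_Q|\ge0.48\,\eps$.
\end{proposition}

\begin{IEEEproof}
Let $B(\psi)$ be the $(0,1)$ block of $U_\psi Z_jU_\psi^\dagger$. For each single-qubit Pauli operator $\sigma$,
\begin{equation}\label{eq:block}
T_{X\otimes\sigma}-iT_{Y\otimes\sigma}=\tfrac12\Tr[\sigma B(\psi)].
\end{equation}
Put $J=WZ_jW^\dagger$. Unitarity gives $J_{01}=2W_{00}W_{10}^\dagger$. It also shows that the singular values of $W_{00}$ and $W_{11}$ are at least $\sqrt{1-2\eps^2}$, and likewise for $W'$. For a direct gate, $B(\psi)=e^{-i\psi}J_{01}$. For an echoed gate,
\[
B(\psi)=\sum_{a,b\in\{0,1\}}e^{i\psi(2b-2a-1)}\,W'_{0a}J_{1-a,1-b}W_{1b}'^{\dagger},
\]
in which the coefficient of $e^{i\psi}$ is $W'_{00}J_{10}W_{11}'^\dagger$.

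In both cases $B$ has a Fourier coefficient $2\Gamma$ of order $\pm1$ with $\|\Gamma\|_{\rm F}\ge\sqrt2\,\eps(1-2\eps^2)^{3/2}$. Since $\sum_\sigma|\Tr\sigma\Gamma|^2=2\|\Gamma\|_{\rm F}^2$, some $\sigma$ has $|\Tr\sigma\Gamma|\ge0.97\,\eps$. One of the two functions on the left of~\eqref{eq:block} supplies at least half of this. That function is real, so its coefficients of orders $1$ and $-1$ have equal modulus.
\end{IEEEproof}

To measure $T_Q$, prepare a random computational basis state, apply the gate, measure $Q$, and multiply by the initial value of $Z_j$. This round has visibility $0.48\,\eps$.

The user need not know $Q$. A \emph{tomography round} applies independent Haar-random single-qubit gates, then a layer of two-qubit gates, then new Haar-random gates, and measures. This is a standard randomized characterization circuit~\cite{elben}. Each Haar-random gate is compiled as $R_z\sqrt XR_z\sqrt XR_z$. Its first angle is uniform and independent of the other two, so the round already contains the opening rotation.

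As the score for $Q$, take the sign of the $z$ component of the Bloch vector prepared on qubit $j$. For each qubit in the support of $Q$, multiply it by that qubit's outcome and by the sign of its measurement direction along the axis named in $Q$. A uniform unit vector $\vec a$ has $\E[\operatorname{sgn}(a_z)\vec a]=(0,0,\frac12)$. The mean score given $\psi$ is therefore $T_Q(\psi)/4$ or $T_Q(\psi)/8$. A tomography round thus has visibility $0.06\,\eps$ with $K=8$ scores.

\subsection{A Train of Gates}

These visibilities shrink as gates improve. Better gates also allow longer rounds, and we now show that the two effects cancel up to a logarithm.

Let $\mathcal U_\psi$ be the channel of $U_\psi$, let the noisy gate be $\mathcal N\circ\mathcal U_\psi$, and let $\bar{\mathcal E}$ be its average over $\psi$. The ideal gate $\mathcal G$ satisfies $\mathcal G^2=\mathrm{id}$ and $\mathcal G(Z_j)=\pm Z_j$ for all three gates above. Let $p$ be an upper bound on the diamond-norm errors $\|\mathcal N-\mathrm{id}\|_\diamond$ and $\|\bar{\mathcal E}-\mathcal G\|_\diamond$.

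\begin{proposition}\label{prop:train}
If $0<\eps\le0.1$ and $p\le1/48$, there is a round with $O(1/p)$ gates and $K=O(1/p)$ scores whose visibility satisfies
\[
v^{-2}=O\big((p/\eps^2)\log(2+p/\eps^2)\big).
\]
The round and the scores do not depend on the frequencies.
\end{proposition}

\begin{IEEEproof}
Let $n=\lfloor1/(48p)\rfloor$, and repeat the gate $2n$ times inside a tomography round. Before each repetition apply $XR_z(b/2)XR_z(b/2)$ to qubit $j$, with a new uniform $b$. This sequence is the logical identity, but it moves the frame by $b$. Gate $l$ then sees the beat phase $\psi^{(l)}=\psi+l\beta+b_l$, where $\beta$ is an unknown constant and the accumulated shifts $b_l$ are known. The phases $\psi,\psi^{(1)},\dots,\psi^{(2n)}$ are independent and uniform.

Let $Y$ be the tomography score for the operator $Q$ of Proposition~\ref{prop:one}. For $y\in\mathbb G_n$ put
\[
L_y=n^{-1/2}\sum_{l=1}^n\cos(b_{2l}+2\pi ly).
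\]
Let $\mathcal U^{(1)}$ be the coefficient of $e^{i\psi}$ in $\mathcal U_\psi$. Independence of the phases gives, with $\alpha\in\{\frac14,\frac18\}$,
\begin{align*}
\E[YL_ye^{-i\psi}]&=\frac{\alpha}{2\sqrt n}\sum_{l=1}^n\chi_l\,e^{2\pi il(\beta/\pi-y)},\\
\chi_l&=\tfrac14\Tr\big[Q\,\bar{\mathcal E}^{2n-2l}\mathcal N\,\mathcal U^{(1)}\bar{\mathcal E}^{2l-1}(Z_j)\big].
\end{align*}
Deleting the off-diagonal blocks of $W$ and $W'$ makes $U_\psi$ independent of $\psi$ and changes it by at most $2\sqrt2\,\eps$ in operator norm. Hence $\|\mathcal U^{(1)}\|_\diamond\le6\eps$. Replacing $\mathcal N$ by the identity and each $\bar{\mathcal E}$ by $\mathcal G$, one at a time, changes $\chi_l$ by at most $12np\eps\le\eps/4$. The result is $\pm\hat T_Q$, with a sign independent of $l$. By~\eqref{eq:kernel}, the grid point nearest to $\beta/\pi$ has
\[
|\E[YL_ye^{-i\psi}]|\ge\frac{\eps\sqrt n}{16}(0.974\cdot0.48-0.25)\ge\lambda,
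\]
where $\lambda=\eps\sqrt n/80$. In particular $\lambda\le\E|L_y|\le1$.

It remains to make the score bounded. Hoeffding's inequality gives $\Pr[|L_y|\ge a]\le2e^{-a^2/2}$. Clipping $L_y$ at $\pm q$, with $q=\sqrt{2\ln(4/\lambda)}$, therefore changes the expectation by at most $2e^{-q^2/2}=\lambda/2$. Dividing by $q$ yields a score with visibility $\lambda/(2q)$. There are $32n$ choices of $(Q,y)$, and $n\ge1/(96p)$.
\end{IEEEproof}

\subsection{Preliminary Fingerprinting Insights}

Proposition~\ref{prop:train} is an asymptotic statement with large constants. It shows that reducing all errors in proportion does not remove the signal, because the visibility depends only on $\eps^2/p$. The off-resonant share can be substantial. In~\cite{wei}, correcting this error lowered the error of a $CX$ gate from $1.8\times10^{-3}$ to $1.2\times10^{-3}$. This suggests an $\eps$ of a few times $10^{-2}$ before the correction, although no proof here relies on that value.

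\section{Towards Gate-level Fingerprinting Based on Beat Frequencies}\label{sec:main}

We now turn visibility into a fingerprint. All edges are probed in the same shots, and $\eta\in(0,1)$ denotes the allowed failure probability.

\subsection{Recovery from Two Shots}

Run one shot with $t_r=rP$ and one with $t_r=r(P+1)$, for any period $P$ that fits the schedule. For each edge, shot, and score, a fast Fourier transform gives
\[
A(y)=\frac1R\sum_{r=0}^{R-1}\tilde Y_re^{-2\pi iry},\qquad y\in\mathbb G_R.
\]
Let $\hat y_1$ and $\hat y_2$ be the locations of the largest $|A(y)|$ in the two shots, maximizing also over the scores. The estimate of $f_j-f_k$ is $(\hat y_2-\hat y_1)F$.

\begin{theorem}\label{thm:two}
Suppose that every edge of a spanning tree is $(v,1/10)$-visible and that
\begin{equation}\label{eq:R}
R\ge22\,v^{-2}\ln(64KNR/\eta).
\end{equation}
With probability at least $1-\eta$, every one of the $N-1$ estimates is within $10F/R$ of $f_j-f_k$ modulo $F$.
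\end{theorem}

\begin{IEEEproof}
Let $y_*=z+Px_*$ in the first shot and $y_*=z+(P+1)x_*$ in the second. By Lemma~\ref{lem:tone} and Definition~\ref{def:vis},
\[
A(y)=c\,e^{i\gamma}D_R(y_*-y)+e(y)+\xi(y),
\]
where $|e(y)|\le v/10$ and $\xi(y)$ obeys~\eqref{eq:azuma} with $B=1$. Thus $\Pr[|\xi(y)|\ge v/3]\le8e^{-Rv^2/22}$. There are fewer than $8KNR$ choices of shot, edge, score, and grid point. By~\eqref{eq:R}, with probability at least $1-\eta$ we have $|e(y)+\xi(y)|\le0.434\,v$ for all of them.

Fix an edge and a shot, and let $v_*\ge v$ be the largest $|c|$ among the scores. By~\eqref{eq:kernel}, that score has $|A(y)|\ge0.540\,v_*$ at the grid point nearest to $y_*$. Every score has $|A(y)|\le0.534\,v_*$ when $\|y-y_*\|\ge5/R$. The maximum therefore lies within $5/R$ of $y_*$. The two values of $y_*$ differ by $x_*$, which completes the proof.
\end{IEEEproof}

The starting phases disappear in the modulus, and the secret corrections cancel between the shots. Qubits need to stay coherent for one round only, because the controller carries the phase from round to round. The precision is therefore not limited by $T_2$. With Proposition~\ref{prop:train}, condition~\eqref{eq:R} asks for $p/\eps^2$ rounds up to constant and logarithmic factors.

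\subsection{Recovery from Short Shots}

A provider may cap $R$ far below~\eqref{eq:R}. Shots with unrelated starting phases cannot be concatenated, so we add their powers instead. Run $S$ shots with $t_r=rP+m_r$, where the $m_r$ are independent and uniform in $\{0,\dots,M-1\}$ and $P$ leaves room for these delays. For shot $s$ and $(x,y)\in\mathbb G_M\times\mathbb G_R$, let
\[
A_s(x,y)=\frac1R\sum_{r=0}^{R-1}\tilde Y_re^{-2\pi i(ry+m_rx)}.
\]
Write $\langle\cdot\rangle$ for the average over shots. Maximize $\Pi=\langle|A_s|^2\rangle$ over $x$, $y$, and the scores, and output $xF$.

\begin{theorem}\label{thm:short}
Let $R,M\ge2$ and $\Lambda=\ln(KNRM/\eta)$. Suppose that every edge of a spanning tree is $(v,\kappa)$-visible with $\kappa=\min\{1,v\sqrt R\}/100$. There is a universal constant $C$ such that, if
\begin{equation}\label{eq:S}
S\ge C\Lambda\max\Big\{\frac1{Rv^2},\frac1{R^2v^4}\Big\},
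\end{equation}
then with probability at least $1-\eta$ every estimate is within $F/M$ of $f_j-f_k$ modulo $F$.
\end{theorem}

\begin{IEEEproof}
Fix an edge, a score, and a grid point. Let $c^{(s)}$ be the number in Definition~\ref{def:vis} for shot $s$, and let $V^2=\langle|c^{(s)}|^2\rangle$. Let $V_*\ge v$ be the largest $V$ among the scores. Put $y_*=z+Px_*$, and abbreviate $D_M=D_M(x_*-x)$ and $D_R=D_R(y_*-y)$.

\emph{Decomposition.} By Lemma~\ref{lem:tone}, term $r$ of the sum in $A_s$ has conditional mean $c_rw_r$, where
\[
w_r=e^{i\gamma}e^{2\pi i(r(y_*-y)+m_r(x_*-x))}.
\]
Subtract $(c_r-c^{(s)})w_r$ from this term and call the result $G_r$. Then $|G_r|\le3$ and
\begin{align*}
\E[G_r\mid\mathcal H_r]&=c^{(s)}w_r,\\
\E[|G_r|^2\mid\mathcal H_r]&=1-|c_r|^2+|c^{(s)}|^2.
\end{align*}
Given only the history before $m_r$ is drawn, the mean of $G_r$ is $c^{(s)}e^{i\gamma}e^{2\pi ir(y_*-y)}D_M$. Let $a_s$ be the average of these means, which is fixed at the start of the shot. Then
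\[
A_s=a_s+e_s+\xi_s,\quad |a_s|=|c^{(s)}D_MD_R|,\quad|e_s|\le\kappa v,
\]
where $\xi_s$ obeys~\eqref{eq:azuma} with $B=3$. Martingale differences are orthogonal. Given the start of the shot, the mean of $|\xi_s|^2$ is therefore within $2\kappa v/R\le0.015\,v^2$ of $(1-|c^{(s)}D_M|^2)/R$.

\emph{Concentration.} The Azuma--Hoeffding inequality, applied over all $SR$ rounds, bounds $|\langle\operatorname{Re}\bar a_s\xi_s\rangle|$ by $O(V\sqrt{\Lambda/(SR)})$. By~\eqref{eq:azuma}, $R|\xi_s|^2$ has a conditional exponential tail with universal constants. Bernstein's inequality for martingales~\cite[Thm.~2.19]{wainwright} then bounds the deviation of $\langle|\xi_s|^2\rangle$ from the average of its conditional means by $O((\sqrt{\Lambda/S}+\Lambda/S)/R)$. With suitable constants, both bounds hold for all of the at most $16KNRM$ choices with probability at least $1-\eta$. For large $C$, both are at most $10^{-3}V_*^2$ by~\eqref{eq:S}.

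\emph{Separation.} On this event $\langle|\xi_s|^2\rangle^{1/2}\le R^{-1/2}+0.13\,V_*$. By Cauchy--Schwarz, the terms of $\Pi$ that contain $e_s$ total at most
\[
\kappa^2v^2+2\kappa v\,(V+R^{-1/2}+0.13\,V_*)\le0.043\,V_*^2
\]
in absolute value. Collecting the errors gives
\[
\Big|\Pi-\frac1R-V^2|D_M|^2\Big(|D_R|^2-\frac1R\Big)\Big|\le0.07\,V_*^2.
\]
By~\eqref{eq:kernel} and $R\ge2$, the best score has $\Pi-1/R\ge0.35\,V_*^2$ at the grid point nearest to $(x_*,y_*)$. If $\|x-x_*\|\ge1/M$, then $|D_M|^2\le1/4$, and every score has $\Pi-1/R\le0.32\,V_*^2$.
\end{IEEEproof}

If the controller uses the same starting phases in every shot, mid-circuit measurement is unnecessary. Run one round per shot after a delay $m_r$. Equation~\eqref{eq:tone} then holds across shots with $z=0$ and $t_r=m_r$. The case $S=1$ of the proof shows that $O(\Lambda/v^2)$ such shots suffice.

\subsection{Limits of Gate-level Recovery}

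Both terms in~\eqref{eq:S} are necessary. Consider a round whose only outcome is a sign $Y$ with conditional mean $2v\cos\psi$, where $v\le1/2$. Such a round is $(v,0)$-visible. It arises when a pulse on frame $k$ tilts qubit $j$, which is then measured along an equatorial axis. Let $\gamma$ be uniform and independent between shots.

\begin{theorem}\label{thm:lower}
Suppose that a procedure observes only such rounds, in $S$ shots of at most $R$ rounds, choosing tags and idle times adaptively. If for every $x_*$ it finds $x_*$ modulo 1 to within $1/M$ with probability at least $2/3$, where $M\ge3$, then
\[
S\ge\Big(\tfrac23\ln\lfloor M/3\rfloor-\ln2\Big)\max\Big\{\frac1{4Rv^2},\frac1{8R^2v^4}\Big\}.
\]
\end{theorem}

\begin{IEEEproof}
Draw $x_*$ uniformly from $\lfloor M/3\rfloor$ points spaced $3/M$ apart. We may assume that the procedure is deterministic and uses all $R$ rounds. By Fano's inequality, the outcomes carry at least $\frac23\ln\lfloor M/3\rfloor-\ln2$ nats about $x_*$. This information is at most the maximum, over $x_*$, of the relative entropy between the law of the outcomes and that of fair coins.

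Fix $x_*$. In round $r$ of a shot, $\psi_r-\gamma$ is determined by the earlier outcomes. Let $\mu_r$ be the posterior mean of $e^{i\gamma}$ given these outcomes. The next outcome then has a mean of modulus at most $2v|\mu_r|$. A sign with mean $b$ has relative entropy at most $b^2$ from a fair coin. By the chain rule, the shot contributes at most $4v^2\sum_r\E|\mu_r|^2$, which is at most $4Rv^2$.

For the second bound, note that $\E e^{a\cos\gamma}\le e^{a^2/4}$ for uniform $\gamma$. By the Donsker--Varadhan inequality, the relative entropy of the posterior from the uniform law is at least $\max_a(a|\mu_r|-a^2/4)=|\mu_r|^2$. So $\E|\mu_r|^2$ is at most the information about $\gamma$ in the first $r$ outcomes of the shot, given the earlier shots. Each outcome supplies at most $4v^2$, by the same comparison with a fair coin. The shot therefore contributes at most $4v^2\sum_{r<R}4v^2r\le8R^2v^4$. Summing over shots proves the theorem.
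\end{IEEEproof}

When $K$, $N$, $R$, and $1/\eta$ are polynomial in $M$, the worst-case number of shots at visibility $v$ is thus
\[
\Theta\Big(1+\frac{\log M}{Rv^2}+\frac{\log M}{R^2v^4}\Big).
\]
The lower bound concerns a given round. It does not exclude designing a round of higher visibility.

The two ambiguities in our estimates are also unavoidable for a black-box device. Let $\mathcal V_a$ denote conjugation by $e^{-ia\hat n}$, where $\hat n$ is the total excitation number. Under the rotating wave approximation, every layer $\mathcal L$ satisfies $\mathcal L(\vec\theta+a\vec1)=\mathcal V_a\mathcal L(\vec\theta)\mathcal V_{-a}$.

\begin{proposition}
For a device with this symmetry, any real $a$, and any integer vector $\vec u$, some device with frequencies $\vec f+a\vec1+F\vec u$ has the same outcome law on every circuit.
\end{proposition}

\begin{IEEEproof}
Adding $F\vec u$ changes no frame at any tick. For the shift by $a$, replace each layer $\mathcal L$ of $\ell$ ticks, including idling, by $\mathcal V_{2\pi a\tau\ell}\mathcal L$. By induction and the symmetry, the unnormalized state at tick $t$ for any outcome sequence is $\mathcal V_{2\pi a\tau t}$ applied to the original one. Its trace is unchanged.
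\end{IEEEproof}

\subsection{Detuning Vector as a Fingerprint}

Let $|a|_F$ be the distance from $a$ to the nearest multiple of $F$. Summing the edge estimates along the tree gives our fingerprint $\vec g$. We call it \emph{$\delta$-accurate} if $|g_k-(f_k-f_0)|_F\le\delta$ for all $k$. Theorems~\ref{thm:two} and~\ref{thm:short} give $\delta=10NF/R$ and $\delta=NF/M$, respectively. We adapt the thresholded Hamming distance of~\cite{smith} by minimizing over a common shift:
\[
d(\vec g,\vec g\,')=\frac1N\min_a\big|\{k:|g_k-g'_k-a|_F>\Delta\}\big|.
\]
Two fingerprints \emph{match} if $d\le h/N$, where $h<N$ is the number of tolerated frequency spikes.

\begin{theorem}\label{thm:fp}
Let $\vec g$ and $\vec g\,'$ be fingerprints of $\vec f$ and $\vec f'$, each $\delta$-accurate with probability at least $1-\eta$.

(a) \emph{Stability.} If $|f_k-f'_k|\le\Delta-2\delta$ for all but $h$ qubits, the fingerprints match with probability at least $1-2\eta$.

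(b) \emph{Uniqueness.} If the $f'_k$ are independent of each other and of $\vec f$, with unimodal densities bounded by $\rho$, the fingerprints match with probability at most
\begin{equation}\label{eq:match}
2\eta+\binom Nh\big[4(\Delta+2\delta)(\rho+1/F)\big]^{N-h-1}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Both fingerprints are $\delta$-accurate except with probability $2\eta$, and we assume that they are. For (a), take $a=f'_0-f_0$.

For (b), a match requires $N-h$ qubits whose differences $f_k-f'_k$ lie within $\Delta+2\delta$ of a common value modulo $F$. Fix such a set, and condition on $\vec f$ and on $f'_k$ for one member. Each other $f'_k$ in the set must then lie in a fixed arc of length $4(\Delta+2\delta)$. Every superlevel set of a unimodal density is an interval, and an interval of length $\ell$ contains at most $1+\ell/F$ points of any class modulo $F$. Integrating over levels bounds the density of $f'_k$ modulo $F$ by $\rho+1/F$. Independence and a union bound over the sets give~\eqref{eq:match}.
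\end{IEEEproof}

Part (a) transfers the stability observed in the calibration records of~\cite{smith} to $\vec g$, with the threshold enlarged by $2\delta$. The noise may change completely between enrollment and recall, provided that the edges remain visible.

Part (b) applies even to chips with identical design targets. As an example, take Gaussian fabrication error with the 14~MHz standard deviation reported for laser annealing~\cite{hertzberg}. With $N=27$, $h=6$, and $\Delta+2\delta=1$~MHz, the second term of~\eqref{eq:match} is below $10^{-12}$.

\subsection{Considerations for a Gate-level Fingerprint}

\textbf{\emph{Circuit screening:}} With tomography rounds, the two circuits of Theorem~\ref{thm:two} have exactly the law of honest tomography jobs with periods $P$ and $P+1$. The attack lies entirely in the post-processing. If an antivirus admits each such job with probability at least $1-\alpha$, a union bound shows that the attack succeeds with probability at least $1-\eta-2\alpha$.

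\textbf{\emph{Secret Pauli twirling:}} Suppose that the provider surrounds the gate with secret random Pauli gates, inserted as separate instructions. Take the error to be $\exp(-i\vartheta(X_j\cos\psi+Y_j\sin\psi))$, with $\eps=\sin\vartheta$. It maps $X_j$ to an operator whose $X_j$ component is $1-\eps^2+\eps^2\cos2\psi$. Pauli conjugation preserves this component, and virtual $Z$ gates move frames by $\pi$, which preserves $2\psi$. Lemma~\ref{lem:tone} thus applies with $\psi$ and the tags doubled. A round that measures this component recovers the fingerprint modulo $F/2$, with visibility $\eps^2/2$.

\textbf{\emph{Cost:}} For $N=127$, $K=8$, and $\eta=0.01$, condition~\eqref{eq:R} holds with $R=6\times10^4$ at $v=0.1$, with $R=7\times10^6$ at $v=0.01$, and with $R=8\times10^8$ at $v=0.001$. This is much slower than reading a public record, and at low visibility the rounds would have to be spread over many shots. An attacker who does not need to evade screening could use the amplifying sequences of~\cite{wei} inside a round.

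\textbf{\emph{Defenses outside the model:}} Pulse shaping can strongly suppress $\eps$~\cite{wei}, which raises the cost. Our protocols also fail if the provider secretly re-randomizes frame $j$ or $k$ between rounds, and our analysis does not cover hidden timing jitter. These are natural defenses, but we do not prove that they suffice. In particular, new frames between rounds do not affect a sweep whose sequences each fit in one round.

\subsection{Application to Frequency-based Authentication}

The authentication scheme outlined in~\cite{smith} assumes concealed frequencies, and the keys of~\cite{qpuf} are secret only while the frequencies are. Suppose that a key can be reproduced, using public helper data, from any vector within $w$ of $\vec f$ in every coordinate. Following the fabrication model of~\cite{qpuf}, let each $f_k$ be Gaussian with standard deviation $\sigma_f$ around a known design target.

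\begin{corollary}
Let $w<F/2$, and let $\vec g$ be $(w/2)$-accurate with probability at least $1-\eta$. From $\vec g$ one can compute $\lceil F/w\rceil$ vectors, one of which reproduces the key with probability at least
\[
1-\eta-2N\exp\big(-(F/2-w)^2/(2\sigma_f^2)\big).
\]
\end{corollary}

\begin{IEEEproof}
Take $\lceil F/w\rceil$ equally spaced values of $a$ modulo $F$. For each, let coordinate $k$ of the candidate be the representative of $g_k+a$ nearest to its design target. One value of $a$ is within $w/2$ of $f_0$ modulo $F$, and then $g_k+a$ has a representative within $w$ of $f_k$. This representative is the one chosen whenever $f_k$ is less than $F/2-w$ from its target. A Gaussian tail bound and a union bound finish the proof.
\end{IEEEproof}

For an illustrative tolerance $w=0.1$~MHz, the list has 2500 entries, or fewer than 12 bits, whatever the size of the chip. With $\sigma_f=14$~MHz and $N=127$, the last term of the bound is below $10^{-14}$. The same list covers all challenges formed from subsets of qubits.

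\section{Discussion}

The closest physical work is that of Wei \emph{et al.}~\cite{wei}, who explained why off-resonant errors depend on a gate's start time. They amplified these errors by sweeping virtual $Z$ angles or delays, and they observed that the resonance moves with the repetition time at a slope equal to the detuning. The fact that gate sequences can sense a detuning is therefore theirs. Their aim is to diagnose and correct individual gates with known frequencies. Our work adds recovery for a whole chip without sweeps, guarantees that need no noise model, optimal shot counts, and the consequences for security. Ishida and Hasegawa~\cite{ishida} also infer hidden properties of a cloud QC, obtaining energy scales from job durations.

Several of our tools come from other settings. Clocked repeated measurements give resolution beyond the coherence time in quantum sensing~\cite{schmitt,boss}, and spectra of circuit outcomes are used to track drift~\cite{proctor}. Locating a tone by its largest Fourier coefficient is classical~\cite{rife}. Proposition~\ref{prop:train} is in the spirit of stochastic excitation in magnetic resonance~\cite{ernst}, and known randomization labels are used to recover coherent errors in~\cite{vyas}. The extra cost of unknown starting phases parallels that in multireference alignment~\cite{perry}.

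Other QC fingerprints use error rates~\cite{phalak}, crosstalk~\cite{mi}, syndromes~\cite{mutolo}, measurement curves~\cite{ma}, or decoder timing~\cite{doku}. Priestley and Doosti~\cite{priestley} formalize backend identification as hypothesis testing between outcome distributions. Our approach uses the noise only as a carrier. The value extracted is the static feature of~\cite{smith}, so no classifier is trained, and the false match bound covers devices that were never enrolled.

\section{Conclusion}

Withdrawing calibration data and pulse-level control does not by itself conceal the frequencies of a transmon QC. Whenever gate errors respond steadily to the beat phase, ordinary randomized circuits reveal the frequency fingerprint up to a common shift and clock aliasing. We determined the number of shots that this takes, bounded the response of standard gates, and proved the resulting fingerprint stable and unique. Measuring the visibility on deployed hardware remains to be done. Schemes that derive secrets from qubit frequencies should account for this channel.

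\end{document}
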